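\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newcommand{\cC}{\mathsf{C}}
\newcommand{\cD}{\mathsf{D}}
\newcommand{\Ab}{\mathsf{Ab}}
\newcommand{\Add}{\mathsf{Add}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Pro}{\mathsf{Pro}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Bim}{{}_R\mathsf{Mod}_R}
\newcommand{\op}{\mathrm{op}}
\newcommand{\QZ}{\mathbb{Q}/\mathbb{Z}}
\newcommand{\ot}{\otimes}
\newcommand{\lora}{\longrightarrow}

\begin{document}
\title[The embedding theorem for abelian monoidal categories]
{A short proof of the embedding theorem for abelian monoidal categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ph\`ung H\^o Hai's theorem that a small abelian
monoidal category with exact tensor product has a monoidal embedding into the
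bimodules over a ring. The embedding obtained is exact, and extends to
ind-objects, whether or not the category is rigid.
\end{abstract}
\maketitle

\section*{Introduction}

Every small abelian category has an exact faithful functor to abelian groups
\cite{freyd,lubkin}. When the category carries a tensor product, one would like
a functor which respects it. In the absence of a symmetry, the bimodules over a
ring provide the appropriate target.

Ph\`ung H\^o Hai \cite[Theorem~3.2]{hai} obtains a right exact monoidal
embedding into bimodules for every small abelian monoidal category whose tensor
product is exact. For a rigid category his embedding is exact, and it extends
to an exact, colimit preserving embedding of the ind-objects
\cite[Theorem~3.3]{hai}. The argument has three stages. The tensor product is
extended to a Grothendieck category. It is then carried, by means of a large
injective cogenerator and free presentations, to the category of all modules
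over a ring. Finally, two applications of Watts' theorem lead from this monoidal
structure to bimodules. We know of no other proof in this generality.

Direct constructions are known under finiteness hypotheses. Hayashi
\cite[\S4]{hayashi} gives one for split finite semisimple categories, and
Szlach\'anyi \cite[\S7]{sz2} for additive categories with bounded fusion and
weak kernels. There the ring is the endomorphism ring of a single object, and
the bimodules consist of morphisms between this object and its translates under
the tensor product; see also \cite{sz1}. Section~\ref{sec2} uses the same
mechanism, and formula \eqref{xi} is the one found in \cite{hayashi}.

The point of this note is that a direct construction works with no finiteness
hypothesis. Given $(\cC,\odot)$, take any exact faithful functor
$U:\cC^\op\to\Ab$, unrelated to the tensor product, and put
\[
J(A)=\prod_{n\ge0}\ \prod_{X_1,\dots,X_n}
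\Hom\bigl(U(X_1\odot\cdots\odot X_n\odot A),\QZ\bigr).
\]
The ring is $R=\End(J)$ and the embedding is
$X\mapsto\Hom(J,J(X\odot-))$. It is monoidal because $J(X\odot-)$ is a part of
the product defining $J$, much as in Eilenberg's swindle. It is exact because
$J$ is injective, which forces the relevant sequences to split. No auxiliary
monoidal structure has to be built. The conclusion is also stronger than in
\cite{hai}, since rigidity is needed neither for exactness nor for the
extension to ind-objects.

Section~\ref{sec1} recalls the classical facts we use. Section~\ref{sec2}
attaches bimodules to a functor $J$. In Section~\ref{sec3} we choose $J$,
obtain the embedding (Theorem~\ref{main}), and extend it to ind-objects
(Theorem~\ref{ind}). The last section recovers the description of the embedding
by an injective cogenerator.

We write $\odot$ and $I$ for the tensor product and the unit of an abstract
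monoidal category, and $\ot$ for the tensor product over $R$. Rings have a
unit, and $\Bim$ is the category of $R$--$R$-bimodules. For two functors,
$\Hom$ means the group of natural transformations. All references to \cite{hai}
concern the arXiv text, which is the only version we have consulted.

\section{Monoidal categories and additive functors}\label{sec1}

\subsection{Monoidal categories}
An \emph{abelian monoidal category} is an abelian category with a monoidal
structure which is additive in each variable. Its tensor product is
\emph{exact} if all the functors $X\odot-$ and $-\odot X$ are exact. This holds
in a rigid category, where these functors have adjoints on both sides. Monoidal
functors are understood in the strong sense: their structure morphisms are
invertible. An \emph{embedding} is a faithful additive functor. It sends
non-zero objects to non-zero objects, as one sees by applying it to identities.

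By Mac Lane's theorem, a small monoidal category is monoidally equivalent to a
small strict one \cite[XI.5]{kassel}. The hypotheses and conclusions of the
embedding theorems are invariant under monoidal equivalence. From now on $\cC$
therefore denotes a small abelian monoidal category which is strict.

\subsection{Additive functors}
Let $\cD$ be a small abelian category. The additive functors $\cD\to\Ab$ form
an abelian category $\Add(\cD)$, in which limits, colimits and exactness are
determined objectwise. We need two classical facts, neither of which involves a
tensor product.
\begin{itemize}
\item[(A)] There is an exact faithful functor $\cD\to\Ab$
(\cite{lubkin}, \cite[Chapter~7]{freyd}).
\item[(B)] Every left exact functor $V:\cD^\op\to\Ab$ is a small filtered
colimit of representable functors $\Hom(-,A_i)$ \cite[\S8.6]{ks}.
\end{itemize}
In (B) one takes the colimit over all pairs $(A,v)$ with $v\in V(A)$. These
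form a filtered category because $V$ turns finite colimits in $\cD$ into
limits.

\subsection{Character duals}
For an abelian group $G$ let $G^+=\Hom(G,\QZ)$. The contravariant functor
$G\mapsto G^+$ is exact and faithful, and turns colimits into limits. For an
$\Ab$-valued functor $V$ put $V^+(A)=V(A)^+$. The following is the version for
functors of Lambek's observation \cite{lambek} that the character module of a
flat module is injective.

\begin{lem}\label{inj}
If $V:\cD^\op\to\Ab$ is left exact, then $V^+$ is an injective object of
$\Add(\cD)$.
\end{lem}

\begin{proof}
Let $M\in\Add(\cD)$. A morphism $M\to V^+$ and a morphism $V\to M^+$ are the
same thing, namely a family of biadditive pairings $M(A)\times V(A)\to\QZ$ with
$\langle M(u)m,v\rangle=\langle m,V(u)v\rangle$ for all morphisms $u$. By (B)
and Yoneda's lemma,
\[
\Hom(M,V^+)\cong\Hom(V,M^+)\cong\varprojlim M(A_i)^+
\cong\bigl(\varinjlim M(A_i)\bigr)^+
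\]
naturally in $M$. The last term is exact in $M$, since filtered colimits of
abelian groups are exact.
\end{proof}

\section{Bimodules attached to an additive functor}\label{sec2}

For $M\in\Add(\cC)$ and $X\in\cC$ put $M_X=M(X\odot-)$. A natural
transformation $f:M\to N$ gives $f_X:M_X\to N_X$, whose component at $A$ is the
component of $f$ at $X\odot A$. Thus $(-)_X$ is an additive endofunctor of
$\Add(\cC)$, and
\begin{equation}\label{act}
((-)_X)_Y=(-)_{X\odot Y},\qquad (-)_I=\mathrm{id}.
\end{equation}
A morphism $u:X\to X'$ gives $M_u:M_X\to M_{X'}$, with components
$M(u\odot1_A)$. If $v:Y\to Y'$ is another morphism, the naturality of $f$ and
the functoriality of $M$ yield
\begin{equation}\label{nat}
f_{Y'}\circ M_v=N_v\circ f_Y,\qquad (M_u)_{Y'}\circ(M_X)_v=M_{u\odot v}.
\end{equation}

Fix $J\in\Add(\cC)$ and let $R=\End(J)$; this is a set because $\cC$ is small.
Define
\[
\omega(X)=\Hom(J,J_X),\qquad r\cdot f\cdot s=r_X\circ f\circ s,\qquad
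\omega(u)f=J_u\circ f,
\]
where $r,s\in R$ and $f\in\omega(X)$. By the first equation of \eqref{nat},
$\omega(u)$ is a bimodule map. We obtain an additive functor
$\omega:\cC\to\Bim$ with $\omega(I)=R$. Define also
\begin{equation}\label{xi}
\xi_{X,Y}:\omega(X)\ot\omega(Y)\lora\omega(X\odot Y),\qquad
f\ot g\longmapsto f_Y\circ g.
\end{equation}
Omitting the composition sign, we have $(fr)_Y\,g=f_Y(r_Yg)$ and
$(r_Xf)_Y(gs)=r_{X\odot Y}(f_Yg)s$. So $\xi_{X,Y}$ is a well defined bimodule
map. It is natural in $X$ and $Y$, because \eqref{nat} gives
\[
(J_uf)_{Y'}\,J_v\,g=(J_u)_{Y'}\,(J_X)_v\,f_Y\,g=J_{u\odot v}\,f_Y\,g.
\]
It is associative, because $(f_Yg)_Z\,h=f_{Y\odot Z}(g_Zh)$ for
$h\in\omega(Z)$ by \eqref{act}. It is unital, because $\xi_{I,Y}$ and
$\xi_{X,I}$ are the left and right actions of $R$.

\begin{pro}\label{crit}
Suppose that $J_X$ is isomorphic to a direct summand of $J$ for every
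$X\in\cC$.
\begin{enumerate}
\item[(i)] The functor $\omega$ is monoidal, and as a right module each
$\omega(X)$ is isomorphic to a direct summand of $R$.
\item[(ii)] If $J$ is faithful, so is $\omega$.
\item[(iii)] If $\odot$ and $J$ are exact and $J$ is injective in $\Add(\cC)$,
then $\omega$ is exact.
\end{enumerate}
\end{pro}

\begin{proof}
Given $X$, choose $i:J_X\to J$ and $p:J\to J_X$ with $pi=1$. Note that
$p\in\omega(X)$, and that $if\in R$ for every $f\in\omega(X)$.

(i) The maps $f\mapsto if$ and $r\mapsto pr$ exhibit the right module
$\omega(X)$ as a summand of $R$. The map $h\mapsto p\ot i_Yh$ is inverse to
$\xi_{X,Y}$, since $p_Yi_Yh=h$ and
\[
p\ot i_Yf_Yg=p\ot(if)\cdot g=pif\ot g=f\ot g.
\]

(ii) Let $u:X\to X'$ satisfy $\omega(u)=0$. Then $J_up=0$, so $J_u=J_upi=0$.
The component of $J_u$ at $I$ is $J(u)$. Hence $u=0$.

(iii) Let $0\to X\to Y\to Z\to0$ be exact in $\cC$. Each functor $J(-\odot A)$
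is exact, so
\[
0\lora J_X\lora J_Y\lora J_Z\lora0
\]
is exact in $\Add(\cC)$. As a summand of $J$, the object $J_X$ is injective.
The sequence therefore splits, and remains exact when $\Hom(J,-)$ is applied.
\end{proof}

\section{The embedding theorem}\label{sec3}

For the rest of the paper the tensor product of $\cC$ is assumed to be exact.

\subsection{The choice of $J$}\label{choice}
By (A) there is an exact faithful functor $U:\cC^\op\to\Ab$. For a finite
sequence $w=(X_1,\dots,X_n)$ of objects of $\cC$, with $n\ge0$, put
$U_w=U(X_1\odot\cdots\odot X_n\odot-)$. These sequences form a set, and we
define
\[
J=\prod_w\,(U_w)^+\ \in\Add(\cC).
\]
Each $U_w$ is exact. So $(U_w)^+$ is an exact functor, and it is injective by
Lemma~\ref{inj}. Both properties pass to products, hence to $J$. The empty
sequence contributes the faithful factor $U^+$, so $J$ is faithful. Finally,
\[
J_X=\prod_w\,(U_{(w,X)})^+
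\]
is the product of those factors of $J$ whose index ends in $X$. It is thus a
direct summand of $J$. All three parts of Proposition~\ref{crit} apply, and the
following theorem is established.

\begin{thm}\label{main}
For every small abelian monoidal category $\cC$ with exact tensor product, in
particular for every rigid one, there are a ring $R$ and an exact monoidal
embedding $\omega:\cC\to\Bim$. As a right module, each $\omega(X)$ is cyclic
and projective.\qed
\end{thm}

\noindent{\it Remark.} For this conclusion the exactness of $\odot$ is also
necessary. Suppose that such an $\omega$ exists, and let $S$ be a short exact
sequence in $\cC$. Then $\omega(A)\ot\omega(S)$ is exact because $\omega(A)$ is
right projective, and $\omega(S)\ot\omega(A)$ is exact because $\omega(S)$
splits as a sequence of right modules. An exact embedding reflects exactness,
so $A\odot S$ and $S\odot A$ are exact.

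\subsection{Extension to ind-objects}\label{indsec}
For a small abelian category $\cD$, we regard $\Ind(\cD)$ as the category of
left exact functors $\cD^\op\to\Ab$. We use its standard properties
(\cite[Chapter~II]{gabriel}, \cite[Chapter~6, \S\S8.6, 9.6]{ks}). It is a
Grothendieck category, and so has an injective cogenerator. Its kernels and
filtered colimits are computed objectwise. The Yoneda functor
$\cD\to\Ind(\cD)$ is exact and fully faithful. A functor from $\cD$ to a
category with filtered colimits has an essentially unique extension to
$\Ind(\cD)$ preserving filtered colimits, and natural transformations extend
uniquely. The same holds for functors of several variables, and this is how
$\odot$ is defined on ind-objects.

\begin{thm}\label{ind}
The functor $\omega$ of Theorem~\ref{main} extends to an exact monoidal
embedding $\bar\omega:\Ind(\cC)\to\Bim$ which preserves all small colimits.
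\end{thm}

\begin{proof}
For a filtered colimit $\mathsf X=\varinjlim X_i$ of objects of $\cC$, the
extension is $\bar\omega(\mathsf X)=\varinjlim\omega(X_i)$. Since $\ot$
preserves colimits in each variable, the isomorphism $\xi$ extends to
$\bar\omega$ together with its associativity and unit identities. So
$\bar\omega$ is monoidal.

Regard $\omega$ as an exact functor to $\Ab$. Then $\omega^+$ is exact, hence
an object of $\Ind(\cC)$. By Lemma~\ref{inj}, applied to $\cD=\cC^\op$, it is
injective in $\Add(\cC^\op)$. It is then injective in $\Ind(\cC)$ too, as
monomorphisms there are objectwise. Naturally in $\mathsf X$ we have
\[
\bar\omega(\mathsf X)^+\cong\varprojlim\omega(X_i)^+
\cong\Hom(\mathsf X,\omega^+).
\]
The right side is exact in $\mathsf X$ and turns colimits into limits. Since
$(-)^+$ turns colimits into limits and reflects exactness and isomorphisms,
$\bar\omega$ is exact and preserves colimits.

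An exact functor is faithful if it kills no non-zero object. Suppose that
$\bar\omega(\mathsf X)=0$, and fix $i$. A generator of the cyclic right module
$\omega(X_i)$ vanishes in the colimit, so it is killed by $\omega(u)$ for some
transition morphism $u:X_i\to X_j$. Then $\omega(u)=0$, whence $u=0$. Thus all
the canonical morphisms $X_i\to\mathsf X$ vanish, and $\mathsf X=0$.
\end{proof}

\section{The embedding in terms of an injective cogenerator}\label{sec4}

The construction in \cite[\S3.5]{hai} produces the functor
$X\mapsto\Hom(X\odot J,J)$ for an injective cogenerator $J$ of the category of
ind-objects, and is then applied to $\cC^\op$. We check that our embedding can
be given this form. Put $\Pro(\cC)=\Ind(\cC^\op)^\op$. The objects of
$\Ind(\cC^\op)$ are the left exact functors $\cC\to\Ab$, with $A\in\cC$
corresponding to $\Hom(A,-)$.

\begin{pro}\label{formula}
The functor $U$ in \ref{choice} can be chosen so that $J$ is an injective
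cogenerator of $\Ind(\cC^\op)$. There is a natural isomorphism of bimodules
\[
\omega(X)\cong\Hom_{\Ind(\cC^\op)}(X\odot J,J)=\Hom_{\Pro(\cC)}(J,X\odot J).
\]
\end{pro}

\begin{proof}
Let $E$ be an injective cogenerator of $\Ind(\cC^\op)$. By Yoneda's lemma,
$E(A)\cong\Hom(\Hom(A,-),E)$, so $E$ is an exact faithful functor. We may thus
take $U=E^+$. Being exact and injective in $\Add(\cC)$, the resulting $J$ is an
injective object of $\Ind(\cC^\op)$. It is a cogenerator because
$E\subset E^{++}\subset J$.

For $M,N\in\Ind(\cC^\op)$ there is an isomorphism
$\Hom(X\odot M,N)\cong\Hom(M,N_X)$, natural in $X$, $M$ and $N$. Indeed, both
sides are $N(X\odot A)$ when $M=\Hom(A,-)$, and both turn filtered colimits in
$M$ into limits. Take $M=N=J$. Naturality in $M$ and $N$ says that the two
actions of $R$ are respected.
\end{proof}

\noindent{\it Remark.} The statement of \cite[Theorem~3.2]{hai} places $J$ and
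the formula $\Hom(J,X\odot J)$ in $\Ind(\cC)$. In general it has to be read with
the passage to $\cC^\op$ made in its proof, that is, as in
Proposition~\ref{formula}. To see this, let $\cC$ be the category of linear
maps $V_1\to V_2$ of finite dimensional spaces over a field $k$, with the
componentwise tensor product. Its ind-objects are arbitrary linear maps. If
$J=(J_1\to J_2)$ is an injective object, then $J_1\to J_2$ is onto, as one sees
by extending morphisms along $(0\to k)\subset(k=k)$. For the non-zero object
$X=(0\to k)$ we have $X\odot J=(0\to J_2)$, and so
$\Hom_{\Ind(\cC)}(J,X\odot J)=0$.

For rigid $\cC$ the literal reading is valid as well. Apply
Proposition~\ref{formula} to the reversed tensor product. This gives an exact
monoidal embedding $X\mapsto\Hom_{\Ind(\cC^\op)}(J\odot X,J)$ of $\cC$ into the
bimodules over $R^\op$. The left dual $X\mapsto X^*$ extends to an equivalence
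$\Ind(\cC^\op)\to\Ind(\cC)$ which reverses tensor products. It takes $J$ to an
injective cogenerator $J'$ of $\Ind(\cC)$, and the embedding becomes
$X\mapsto\Hom(X^*\odot J',J')\cong\Hom(J',X\odot J')$.

\begin{thebibliography}{10}

\bibitem{freyd}
P.~Freyd.
\newblock {\em Abelian Categories}.
\newblock Harper and Row, 1964.

\bibitem{gabriel}
P.~Gabriel.
\newblock Des cat\'egories ab\'eliennes.
\newblock {\em Bull. Soc. Math. France}, 90:323--448, 1962.

\bibitem{hayashi}
T.~Hayashi.
\newblock A canonical Tannaka duality for finite semisimple tensor categories.
\newblock arXiv:math/9904073, 1999.

\bibitem{ks}
M.~Kashiwara and P.~Schapira.
\newblock {\em Categories and Sheaves}.
\newblock Springer-Verlag, 2006.

\bibitem{kassel}
Ch.~Kassel.
\newblock {\em Quantum Groups}.
\newblock Springer-Verlag, 1995.

\bibitem{lambek}
J.~Lambek.
\newblock A module is flat if and only if its character module is injective.
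\newblock {\em Canad. Math. Bull.}, 7:237--243, 1964.

\bibitem{lubkin}
S.~Lubkin.
\newblock Imbedding of abelian categories.
\newblock {\em Trans. Amer. Math. Soc.}, 97:410--417, 1960.

\bibitem{hai}
Ph\`ung H\^o Hai.
\newblock An embedding theorem for abelian monoidal categories.
\newblock arXiv:math/0004160, 2000.

\bibitem{sz1}
K.~Szlach\'anyi.
\newblock On the field algebra construction.
\newblock {\em Arab. J. Sci. Eng.}, 33(2C):459--482, 2008. arXiv:0806.0041.

\bibitem{sz2}
K.~Szlach\'anyi.
\newblock Fiber functors, monoidal sites and Tannaka duality for bialgebroids.
\newblock arXiv:0907.1578, 2009.

\end{thebibliography}
\end{document}
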